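# A flat line and Fermi-level pinning at the van Hove point of the weakly coupled Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron spectrum of the two-dimensional $t$–$t'$ Hubbard model near $(\pi,0)$ is determined at weak coupling, with a nonperturbative bound on the error. For small $t'$ the interaction generates a line of band maxima whose length is a power of $U/t$. The resulting van Hove singularity is of inverse-square-root type and pins the Fermi level: the distance between the two is quadratic in the doping, up to a logarithm.

---

The van Hove scenario attributes the anomalous properties of the cuprates to a saddle point of the band lying near the Fermi level [1]. Photoemission shows that the band is unusually flat there, and that it stays near the Fermi level over a range of dopings [2]. An ordinary saddle gives only a logarithm in the density of states, which holds the Fermi level weakly. One would therefore like to know whether the interaction itself can flatten the band.

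Pinning in the presence of a charge reservoir was studied in Ref. [3]. Flat bands produced by interactions were proposed in Refs. [4,5]. Irkhin, Katanin and Katsnelson [6] connected the two effects in the $t$–$t'$ Hubbard model. Their two-patch renormalization group gives a flat region of radius $k_c$ and the pinning law $\tilde\mu\propto\exp(-{\rm const}/|n-n_{VH}|^{1/2})$. As they point out, the flat region lies beyond the validity of the flow equations. Moreover, $k_c$ is the scale at which the one-loop vertices diverge. At weak coupling both $k_c$ and the pinning window are thus exponentially small.

Dual-fermion calculations later found flattening on the square and triangular lattices [7]. Diagrammatic Monte Carlo for a single saddle found a negligible change of curvature [8], and second-order studies found small deformations of the Fermi surface [9]. Convergent expansions are available at low filling and at the particle-hole symmetric point [10]. Feldman and Salmhofer [11] bounded the momentum gradient of the self-energy at van Hove filling order by order. They asked whether the interaction can create an extended van Hove singularity. We know of no controlled demonstration that it does.

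In this Letter we prove that it does so in the Hubbard model with $|t'|\ll U^2/t$. Both the flat part of the spectrum and the pinning window scale as powers of $U$, and no truncation is involved. The mechanism is scattering among electrons on nearly parallel parts of the Fermi surface, which a quadratic two-patch spectrum does not retain in full. The role of such collinear processes is known from Refs. [12]. To control all orders we use concentration of measure for the auxiliary field. This is close in spirit to the use of the Poincaré inequality and $\ell^1\to\ell^q$ resolvent bounds for the Anderson model in Ref. [13].

We consider, on an $L\times L$ torus with even $L$,

$$
H=\sum_{{\bf k}\sigma}(\varepsilon_{\bf k}-\mu)c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad
\varepsilon_{\bf k}=-2t(\cos k_x+\cos k_y)-4t'(\cos k_x\cos k_y+1). \tag{1}
$$

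Put $t=1$, $s=-t'$, ${\bf k}=(\pi+p+q,\,p-q)$, $X=\sin p$ and $Y=\sin q$. Then

$$
\varepsilon=-4XY+4s(X^2+Y^2). \tag{2}
$$

The $(p,q)$ torus covers the Brillouin zone twice and contains four equivalent saddles. The point ${\bf k}_{VH}=(\pi,0)$ is $p=q=0$. Throughout, $U>0$ is sufficiently small and

$$
0<s\le U^2,\qquad U^{81/20}\le T\le U^4,\qquad |\mu|\le1,\qquad U^{-10}\le L\le e^{U^{-1/2}} . \tag{3}
$$

All estimates are uniform in this range, and $\lesssim$ hides an absolute constant. We abbreviate

$$
\Lambda=\ln(1/U),\qquad K=U^{-1/16},\qquad \eta=U^2K^2,\qquad r=U^2K^3 .
$$

Every fixed power of $\Lambda$ is $o(K)$. The square $|p|,|q|\le r$ is called the patch.

Write the exact Matsubara Green's function as $G^{-1}=i\omega-\varepsilon-\Delta$, with $\Delta=\Sigma-\mu$. The renormalized chemical potential is $\tilde\mu=-{\rm Re}\,\Delta({\bf k}_{VH},\pi T)$. We will prove that, for $|\tilde\mu|\le10r^2$ and ${\bf k}$ in the patch,

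$$
\varepsilon_{\bf k}+\Delta({\bf k},\pi T)=E(p,q)+O(U^{9/2}),\qquad
E=-\tilde\mu-4pq+U^2s\,[\Phi(p/s)+\Phi(q/s)], \tag{4}
$$

where

$$
\Phi(z)=-\int_{-\pi}^{\pi}\!\!\int_{-\pi}^{\pi}\frac{dp_1dp_2}{(2\pi)^4}\,W\,\big[(\Pi+z)\ln|\Pi+z|+(\Pi-z)\ln|\Pi-z|-2\Pi\ln|\Pi|\big]. \tag{5}
$$

Here $X_i=\sin p_i$, $p_3=p_1+p_2$ and $\Pi=X_1+X_2-X_3$. The weight $W$ vanishes if the three $X_i$ have the same sign. Otherwise $W=X_j/\prod_{i\ne j}(X_i-X_j)$, where $X_j$ is the one whose sign differs. Since $|W|\le1/\max|X_i|$ is integrable, $|\Phi(z)|\lesssim\ln(2+|z|)$.

Two elementary facts are used repeatedly. First, for functions of the space-time point $x$,

$$
\int_x|F_1F_2F_3|\le\|F_1\|_\infty\|F_2\|_2\|F_3\|_2 . \tag{6}
$$

Second, $\Sigma-Un/2$ is the Stieltjes transform of a positive measure. By the second-moment sum rule its mass is $U^2(n/2)(1-n/2)$, so

$$
|G|\le1/|\omega|,\qquad|\Sigma-Un/2|\le U^2/(4|\omega|). \tag{7}
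$$

We begin by comparing $\Sigma$ with the second-order skeleton diagram $U^2S[G]$, where $S[G](x)=-G(x)^2G(-x)$. Discretize imaginary time with a step $h$ equal to a large negative power of $L$. The Trotter errors of the quantities used below are $h$ times a fixed power of $L$, and are negligible. Space-time sums weighted with $h$ are written as integrals, and $\delta_x$ is normalized accordingly.

The factor $e^{-hUn_\uparrow n_\downarrow}$ is the average of $(1-h\sigma n_\uparrow)(1+h\sigma n_\downarrow)$ over a Gaussian $\sigma$ of variance $u/h$, where $u=(1-e^{-hU})/h$. This gives the determinant representation [14]

$$
Z\propto\int d\sigma\,e^{-\|\sigma\|^2/2u}\,w(\sigma),\qquad w=\det(D-\sigma)\det(D+\sigma),\qquad g_{\uparrow,\downarrow}=(D\mp\sigma)^{-1}, \tag{8}
$$

with $G=\langle g_\uparrow\rangle=\langle g_\downarrow\rangle$. The real operator $D$ has the symbol $(1-e^{h(\varepsilon-\mu-i\omega)})/h$, and $\|\sigma\|$ is the $\ell^2$ norm. The weight $w$ is real but need not be positive.

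Let $M(\sigma)$ be the infimum of $\|Qv\|_1/\|v\|_2$ over vectors $v$ and over $Q=D\pm\sigma,\ (D\pm\sigma)^T$. Then $1/M$ is the largest $\ell^2$ norm of a row or column of $g_\uparrow$ and $g_\downarrow$. By the Cauchy–Schwarz inequality, $M$ is 1-Lipschitz in $\sigma$. It vanishes where $w=0$, so $M\,{\rm sgn}\,w$ is also 1-Lipschitz. Define $\Omega=\{M\ge K^{-1/2}\}$.

Take $\sigma_0\in\Omega$ and $v=\sigma-\sigma_0$. Let $g=Q|g|$ be the polar decomposition of either propagator at $\sigma_0$. The matrix $gv$ has the same eigenvalues as $|g|^{1/2}vQ|g|^{1/2}$. By the Schur test, the squared Hilbert–Schmidt norm of the latter is

$$
\int_{x,y}v_xv_y\,|g|_{xy}\,|g^\dagger|_{yx}\le K\|v\|^2 .
$$

Now use $|\det(1+N)|\le\exp({\rm Re\,Tr}\,N+\frac12\|N\|_{HS}^2)$. For $F=\ln|w|$ and every $\sigma$ it gives

$$
F(\sigma)\le F(\sigma_0)+\nabla F(\sigma_0)\cdot v+2K\|v\|^2 . \tag{9}
$$

The last term has a factor of two to spare. Hence (9) persists, with 1 added on the right, when arbitrary matrices of norm $L^{-C}$ are added to $D\pm\sigma$, for $C$ large enough.

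Let $\tilde F(\sigma)$ be the infimum of the right side of (9) over $\sigma_0\in\Omega$. Then $\tilde F\ge F$, with equality on $\Omega$, and $\tilde F-2K\|\sigma\|^2$ is concave. By Cauchy's estimate, any derivative of $w$ of fixed order with respect to the matrix entries is at most $L^Ce^{\tilde F}$.

The probability measure $\nu\propto e^{\tilde F-\|\sigma\|^2/2u}d\sigma$ is translation invariant. For $8uK\le1$, minus the logarithm of its density exceeds $\|\sigma\|^2/4u$ by a convex function. Such a measure obeys the Poincaré and concentration inequalities [15]

$$
{\rm Var}\,\psi\le2u\langle\|\nabla\psi\|^2\rangle,\qquad
\nu(|\psi-\langle\psi\rangle|>y)\le2\exp\Big(-\frac{y^2}{4u\,{\rm Lip}(\psi)^2}\Big). \tag{10}
$$

Suppose for the moment that

$$
\nu(M\ge2K^{-1/2})\ge\tfrac12 . \tag{11}
$$

This will be proved below by continuity in $u$. Apply (10) to $M\,{\rm sgn}\,w$. Outside a set of probability $2e^{-1/(64uK)}$, we find that $M\ge\frac32K^{-1/2}$ and that $w$ has a fixed sign. This probability is smaller than any power of $1/L$.

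Exact fermion averages therefore equal $\nu$-averages with a cutoff $\chi(M)$, which rises linearly from 0 to 1 between $K^{-1/2}$ and $\frac32K^{-1/2}$. All functions used below are bounded on $\Omega$ by powers of $L$. The errors due to the cutoff and its gradient are thus negligible, and we omit them.

On $\Omega$ we have $\partial g_{xy}/\partial\sigma_z=\pm g_{xz}g_{zy}$. The Poincaré inequality gives

$$
\|G\|_2^2\le K,\qquad\langle\|(g-G)\delta_x\|_2^2\rangle\le2uK^2, \tag{12}
$$

and the same bound for rows. A shift $b$ of momentum and frequency leaves $\sigma$ unchanged. The shifted propagator $g^b=e^{-ibx}ge^{ibx}$ therefore obeys $g^b-g=g^b(D-D^b)g$, with $\|D-D^b\|\lesssim|b|$. Consequently

$$
|(e^{-ib(x-y)}-1)g_{xy}|\lesssim K|b|. \tag{13}
$$

Put $g=g_\uparrow$, $a_x=g_{\downarrow xx}-n/2$ and $\Sigma'=\Sigma-un/2$. Integrate by parts in $\langle\sigma g\rangle$, $\langle g\sigma\rangle$ and $\langle ag\sigma\rangle$ in the exact representation (8), using $\partial\ln w/\partial\sigma_x=g_{\downarrow xx}-g_{\uparrow xx}$. The results are

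$$
\Sigma'G=u\langle ag\rangle,\qquad G\Sigma'=u\langle ga\rangle,\qquad
\langle ag\rangle(G^{-1}+\Sigma')=u\langle aga\rangle+u{\cal S},
$$

where ${\cal S}_{xy}=-\langle g_{xy}g_{\downarrow xy}g_{\downarrow yx}\rangle$. Hence

$$
\Sigma'=u^2({\cal S}+J),\qquad J=\langle aga\rangle-\langle ag\rangle G^{-1}\langle ga\rangle . \tag{14}
$$

Each term of ${\cal S}-S[G]$ contains at least two fluctuations $g-G$. Bound these by (12) and the third factor by (13). By (6), ${\cal S}-S[G]$ has Lipschitz constant $O(uK^3)$ in $k=({\bf k},\omega)$. Similarly $S[G]$ has Lipschitz constant $O(K^2)$.

To bound $J$, let $e$ be the normalized plane wave with momentum $k$, and let $\theta=\langle ga\rangle/G$ at $k$. For $|\omega|\le2$, Eq. (7) bounds $\theta$ by a power of $L$. The vector $v=g(a-\theta)e$ has zero mean, and

$$
\partial v/\partial\sigma_z=v_z\,g\delta_z+g(\partial_za)e,\qquad\|\partial_za\|_1\le K .
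$$

Thus $\langle\|v\|^2\rangle\le4uK\langle\|v\|^2\rangle+4uK^3$, which gives $\langle\|v\|^2\rangle\lesssim uK^3$. The same holds for $v'=(g^b)^\dagger(a-\theta')^*e$, with $\theta'=\langle ag\rangle/G$ at $k+b$.

Because both means vanish, $J(k)$ and $J(k+b)$ are the averaged expectations in $e$ of $(a-\theta')g(a-\theta)$ and $(a-\theta')g^b(a-\theta)$. Their difference is $\langle v'^\dagger(D-D^b)v\rangle=O(uK^3|b|)$. We have obtained, for $|\omega|\le2$,

$$
\Sigma=U^2S[G]+R,\qquad{\rm Lip}\,R\lesssim U^3K^3,\qquad{\rm Lip}\,\Sigma\lesssim\eta . \tag{15}
$$

Since $\Sigma(-\omega)=\Sigma(\omega)^*$, it follows that $|{\rm Im}\,\Sigma|\lesssim\eta|\omega|$.

We also need the dependence on $\mu$. The field $\phi_z=(ge)_z/e_z$ is stationary with mean $G(k)$, and $\|\nabla\phi_z\|^2=\int_y|g_{zy}|^2|\phi_y|^2$. The Cauchy–Schwarz inequality and translation invariance give $\langle\|\nabla\phi_z\|^4\rangle\le K^2\langle|\phi|^4\rangle$. Applying (10) to $\phi$ and to $|\phi-G|^2$, we get

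$$
\langle|\phi-G|^4\rangle^{1/4}\lesssim(uK)^{1/2}|G| ,
$$

and likewise for $g^\dagger$.

Let $D'=\partial_\mu D$, whose norm is at most 2, and let $N={\rm Tr}\,D'(g_\uparrow+g_\downarrow)$. Then $\partial_\mu G=-\langle gD'g\rangle+{\rm Cov}(g,N)$. At $k$ the first term is $-D'G^2+O(uK|G|^2)$. With $V=L^2/T$, Eq. (10) gives ${\rm Var}(e^\dagger ge)\lesssim u|G|^4/V$ and ${\rm Var}\,N\lesssim uK^2V$. The covariance is therefore also $O(uK|G|^2)$, and

$$
\frac{\partial\tilde\mu}{\partial\mu}=1+O(UK),\qquad
\frac{\partial n}{\partial\mu}=-2T\sum_\omega\frac1{L^2}\sum_{\bf k}G^2+O(UK^2). \tag{16}
$$

Next we replace $G$ inside $S$ by $G_0=(i\omega-\varepsilon)^{-1}$, assuming $|\tilde\mu|\le10r^2$. By (7) and (15), $|\Delta|\lesssim\eta$ at all momenta and frequencies. Let $G_{00}=(i\omega+4XY)^{-1}$. Both bare propagators have squared $\ell^2$ norm $O(\Lambda^2)$. The resolvent identity gives $\|G-G_{00}\|_\infty\lesssim\eta K$, so $|S[G]-S[G_{00}]|\lesssim\eta K^2$.

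The function $S[G_{00}]$ is odd under $(p,\omega)\to(-p,-\omega)$ and under $(q,\omega)\to(-q,-\omega)$. Its real part therefore vanishes on the square $XY=0$. On this square, (15) gives $|\Delta({\bf k},\pi T)|\lesssim U^3K^3$. The distance from any ${\bf k}$ to the square is $O(|XY|^{1/2})$, so everywhere

$$
|\Delta|\lesssim U^3K^3+\eta\,|G_0|^{-1/2}. \tag{17}
$$

Split $G-G_0=\Delta GG_0$ at $|\omega|=U^2$. By (17) and the Cauchy–Schwarz inequality, the low-frequency part has supremum norm $O(U^3K^4)$ in space-time. At high frequencies $|\Delta G_0|\lesssim UK^3$, so that part has $\ell^2$ norm $O(UK^{7/2})$.

Now form the difference between ${\bf k}$ in the patch and ${\bf k}_{VH}$. The low-frequency part changes it by $O(U^3K^5)$, by (6). For the high-frequency part, put the factor $e^{-ibx}-1$ on another line and use (13). The change is $O(rUK^5)$. Hence

$$
\Sigma({\bf k},\pi T)-\Sigma({\bf k}_{VH},\pi T)=U^2\big(S[G_0]({\bf k},\pi T)-S[G_0]({\bf k}_{VH},\pi T)\big)+O(U^5K^8), \tag{18}
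$$

and $U^5K^8=U^{9/2}$.

It remains to evaluate the bare diagram to accuracy $U^3K^8$. Here we may set $L=\infty$, with an error exponentially small in $LT$. Let $m$ and $l$ be the lattice coordinates conjugate to $p$ and $q$. They may run over $\mathbb Z^2$, since $G_0$ vanishes for odd $m+l$.

First we show that the dependences on $p$ and $q$ separate. From (2), $|\partial_p\varepsilon\,\partial_q\varepsilon|\lesssim|\varepsilon|+s$. Split $G_0$ at $|\omega|=U^3$. The low part has supremum norm $O(U^3\Lambda^2)$. The high part obeys $|\partial_p\partial_qG_0|\lesssim(1+s/U^3)|G_0|^2$, so $ml$ times this part has supremum norm $O(\Lambda^2/U)$. By (6), on the patch,

$$
|S(p,q)-S(p,0)-S(0,q)+S(0,0)|\lesssim(U^3+r^2/U)\Lambda^4\lesssim U^3K^7 .
$$

By the symmetry between $p$ and $q$, we need only

$$
S(0,q)-S(0,0)=-\sum_{m,l}(\cos ql-1)\int_{-1/2T}^{1/2T}d\tau\,e^{i\pi T\tau}G_0(x)^2G_0(-x). \tag{19}
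$$

On this time interval $|\tau G_0|\lesssim\Lambda$, and $G_0$ differs from the zero-temperature propagator by $O(T\Lambda)$. The latter also has squared norm $O(\Lambda^2)$ there. At a cost $O(T\Lambda^3)$ we drop the exponential and use the zero-temperature propagator.

Let $G_0(p;l,\tau)$ be this propagator transformed in $q$ only. It is a Fourier coefficient of a function of uniformly bounded variation, so $|G_0(p;l,\tau)|\lesssim1/|l|$. By (6), removing the momenta with $|X|<U$ from each line changes (19) by $O(|q|U\Lambda^2)$. Removing the terms with $|l|>U^{-3}$ changes it by $O(U^3\Lambda^2)$.

For $|X|\ge U$, the function $\varepsilon/X$ has uniformly bounded $q$-derivatives and two simple zeros. One is at $q=sX+O(s^3)$, where $\partial_q\varepsilon=-4X(1+O(s^2))$. The other follows from $\varepsilon(p,q+\pi)=\varepsilon(p+\pi,q)$. The propagator is an integral of $e^{iql-\tau\varepsilon}$ between these zeros. Two integrations by parts near the endpoints and in the interior give, for $1\le|l|\le U^{-3}$,

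$$
G_0(p;l,\tau)=G_c(p)+(-1)^lG_c(p+\pi)+O\big((|l|+|X\tau|)^{-2}\big)+O(s^2),\qquad
G_c(p)=-\frac{{\rm sgn}X\;e^{isXl}}{2\pi(4X\tau+il)} . \tag{20}
$$

The last remainder contributes $O(s^2\Lambda^2)$ to (19). The first remainder, multiplied by $l$, has $\ell^2$ norm $O(\Lambda)$. Using $1-\cos ql\le q^2l^2/2$ and putting the other factor $l$ on a second line, we see that it contributes $O(q^2\Lambda^2)$. In the main term the time integral can be extended to the whole axis, at a cost $O(T^2U^{-4}\Lambda^2)$.

In real space the main term of (20) is $1+(-1)^{m+l}$ times the transform of $G_c$. The three lines together give the factor $4[1+(-1)^{m+l}]$. In its nonoscillating part, the sum over $m$ imposes $p_3=p_1+p_2$. The time integral is a single residue:

$$
\int d\tau\prod_{i=1}^3\frac{{\rm sgn}X_i}{4X_i\tau+il}=\frac{2\pi i}{4}\,W\,\frac{{\rm sgn}\,l}{l^2}. \tag{21}
$$

The weight $|W|$ is integrable, and its integral over the removed momenta is $O(U\Lambda)$. The restrictions on $l$ and $X_i$ can therefore be lifted at a cost $O(U^3+|q|U\Lambda)$. The nonoscillating part of (19) becomes

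$$
\int\frac{dp_1dp_2}{(2\pi)^4}\,W\,\big[{\rm Cl}(s\Pi+q)+{\rm Cl}(s\Pi-q)-2\,{\rm Cl}(s\Pi)\big],
$$

where ${\rm Cl}(y)=\sum_{l\ge1}l^{-2}\sin ly=y-y\ln|y|+O(y^3)$. This equals $s\Phi(q/s)+O(r^3)$. The oscillating part contains a second difference of ${\rm Cl}$ near $\pi$, where it is smooth, and is $O(q^2)$. All the errors are $O(U^3K^8)$. Finally, $\varepsilon=-4pq+O(sr^2+r^4)$ on the patch. With (18), this proves (4) under the assumption (11).

We now remove that assumption. Let $e_{\bf k}=\varepsilon_{\bf k}+{\rm Re}\,\Delta({\bf k},\pi T)$. By (7) and (15), $|G|^{-2}\gtrsim\omega^2+e_{\bf k}^2$ for $|\omega|\le1$, and so

$$
\|G\|_2^2\lesssim1+\int\frac{d^2k}{T+|e_{\bf k}|}.
$$

Sums may be replaced by integrals because $1/L\ll T$. The function $e-\varepsilon$ has Lipschitz constant $O(\eta)\ll r$.

Outside the four patches, $e$ is monotone in $p$ with slope $\gtrsim|Y|$ wherever $|X|\le\min(|Y|,0.9)$. The same holds with $p$ and $q$ exchanged. Where $|X|,|Y|\ge0.9$ we have $|e|\ge1$. The area with $|e|\le y<1$ is therefore $O(y\Lambda)$, and the outside contributes $O(\Lambda^2)$.

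If $|\tilde\mu|>10r^2$, then $|e|\gtrsim r^2$ in the patches, which contribute $O(1)$. Otherwise (4) gives $e=-\tilde\mu-4pq+O(U^4\Lambda)$, and the area with $|e|\le y$ is $O((y+U^4\Lambda)\Lambda)$. In both cases

$$
\|G\|_2^2\lesssim\Lambda^2U^4/T\le\Lambda^2U^{-1/20}=o(K). \tag{22}
$$

By (12), each row or column norm of $g$ then has mean $o(K^{1/2})$. After multiplication by $\chi$, it has Lipschitz constant $O(K)$. Concentration and a union bound over the space-time points show that the probability in (11) is at least $3/4$.

This argument applies to every smaller coupling, with $K,\eta,r,s,T,\mu$ held fixed. The function $\tilde F$ does not depend on $u$, so the probability in (11) is continuous in $u$. It tends to 1 as $u\to0$, because $M(0)^{-2}=O(\Lambda^2)$. It cannot take values in $[1/2,3/4)$, so (11) holds up to the given coupling. This completes the proof of (4), (15) and (16).

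The function $E$ is the actual quasiparticle energy. Let ${\cal A}_{\bf k}$ be the normalized spectral function and $\tilde E=\varepsilon_{\bf k}+\Delta({\bf k},\pi T)$. Computing the variance of $1/(i\pi T-\epsilon)$ with respect to ${\cal A}_{\bf k}$ gives the identity

$$
\int d\epsilon\,{\cal A}_{\bf k}(\epsilon)\,\frac{|\epsilon-\tilde E|^2}{\epsilon^2+\pi^2T^2}=-\frac{{\rm Im}\,\Sigma({\bf k},\pi T)}{\pi T}\lesssim\eta . \tag{23}
$$

In the patch $|E|\lesssim r^2$. Hence all the spectral weight, except a fraction $O(\eta r^4/U^9)=O(U^{1/8})$, lies within $O(U^{9/2})$ of $E(p,q)$.

The shape of this spectrum is set by the behavior of $\Phi$ at large argument. Expanding (5),

$$
\Phi(z)=\kappa\ln|z|+\Phi_0-\frac{\kappa'}{z^2}+O(z^{-4}),\qquad
\kappa=-\frac{2I_1}{(2\pi)^4},\qquad\kappa'=-\frac{I_3}{3(2\pi)^4}, \tag{24}
$$

where $\Phi_0$ is a constant and $I_k=\int dp_1dp_2\,W\Pi^k$.

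The support of $W$ consists of six triangles. On each of them the $|X_i|$ are the sines $A_1,A_2,A_3$ of three positive angles with $\theta_1+\theta_2+\theta_3=\pi$. Label them so that $A_1=|X_j|$, and put $d=A_2-A_3$. For odd $k$, the product $(A_1+A_2)(A_1+A_3)W\Pi^k$ equals $-A_1(A_1+A_2+A_3)^k$ on the two triangles with $j=3$. It equals $A_1(A_1\pm d)^k$ on the other four. Therefore

$$
I_k=2\int d\theta_1d\theta_2\,\frac{A_1\big[(A_1+d)^k+(A_1-d)^k-(A_1+A_2+A_3)^k\big]}{(A_1+A_2)(A_1+A_3)} . \tag{25}
$$

The $A_i$ are proportional to the sides of a triangle, so $|d|<A_1<A_2+A_3$. The bracket is then negative, and both $\kappa$ and $\kappa'$ are strictly positive.

Introduce

$$
c=\kappa U^2s,\qquad y=4pq/c,\qquad \varphi(z)=(\Phi(z)-\Phi_0)/\kappa-\ln|z| .
$$

Then $E$ in (4) is exactly

$$
E=\delta+{\cal E},\qquad{\cal E}=c\,\big[1-y+\ln|y|+\varphi(p/s)+\varphi(q/s)\big], \tag{26}
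$$

where $\delta=-\tilde\mu+2U^2s\Phi_0+c\ln(c/4s^2)-c$.

Take $s=U^{2+\alpha}$ with $0<\alpha<1/2$. Then $c$ greatly exceeds the error in (4). For $|p|,|q|\gg s$ the terms $\varphi$ are small, and $E\simeq\delta-\frac c2(y-1)^2$ near $y=1$. The band thus has a ridge of constant height $\delta$ along the hyperbola

$$
pq=c/4,\qquad s\ll|p|\ll U^2 . \tag{27}
$$

To leading order, both components of the velocity vanish along this whole line. It is an extended van Hove singularity generated by the interaction. It crosses the direction from $(\pi,0)$ to $(0,0)$. Its length is close to the largest possible, since (15) excludes any appreciable change of velocity outside the patches.

We turn to the electron concentration. In (16), the momenta outside the patches contribute $O(\Lambda^2)$. Inside, $G^{-1}=i\omega-E+O(U^{9/2}+\eta|\omega|)$. Replacing $G^{-1}$ by $i\omega-E$ costs $O(K(U^{9/2}/T+\eta))=o(1)$. With $f$ the Fermi function,

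$$
\frac{\partial n}{\partial\mu}=\frac2{\pi^2}\int_{\rm patch}dp\,dq\,[-f'(E)]+O(\Lambda^2). \tag{28}
$$

By (16), $\delta$ decreases with $\mu$ at the rate $1+O(UK)$. Let $n_0$ be the concentration at which $\delta=0$, so that the ridge touches the Fermi level. Integrating (28),

$$
n_0-n=\frac{2+o(1)}{\pi^2}\int dp\,dq\,[f({\cal E})-f({\cal E}+\delta)]+O(\delta\Lambda^2). \tag{29}
$$

Choose $T=U^{81/20}$ and $\delta=U^{4+\gamma}$, with fixed exponents

$$
0<\alpha<\gamma<\min(2\alpha,1/20).
$$

Then $T,s^2\ll\delta\ll c$, each by a power of $U$. The integral in (29) is the area of the window $-\delta<{\cal E}<0$, with edges smoothed over $T$.

Let $z$ and $z'$ be the smaller and larger of $|p|/s$ and $|q|/s$, and let $z_1=(c/\delta)^{1/2}$. If $z'\le\Lambda z_1$, then ${\cal E}/c\le\ln(\Lambda^2s^2/\delta)+O(1)$, which is far below the window. Otherwise $c\varphi(z')=o(\delta)$ and this term can be dropped. The area element is $(c/4)\,dy\,d\ln z$. Momenta with $zs<U^5$ occupy a negligible area, so $\ln z$ runs over a range $O(\Lambda)$. There are four cases.

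1. Suppose $y<0$, or $z$ is below a small constant $z_0$ chosen so that $\varphi(z)\ge2$ there. Then $|\partial{\cal E}/\partial y|\gtrsim c$ in the window, and the area is $O(\delta\Lambda)$.
2. Suppose $y>0$ and $z$ lies between a large constant $z_2$ and $z_1/\Lambda$. Since $\kappa'>0$, we have $-c\varphi(z)\gg\delta$, and the window is empty.
3. Suppose $y>0$ and either $z_0\le z\le z_2$ or $z_1/\Lambda\le z\le\Lambda z_1$. The width in $y$ is $O((\delta/c)^{1/2})$, and the area is $O((c\delta)^{1/2}\ln\Lambda)$.
4. Suppose $y>0$ and $z\ge\Lambda z_1$. The window is $|y-1|<(2\delta/c)^{1/2}(1+o(1))$. On each of the two branches of the hyperbola, $\ln|p|$ covers an interval of length $\ln(\delta/s^2)+O(\ln\Lambda)$.

The last case dominates and has area $(2c\delta)^{1/2}\ln(\delta/s^2)(1+o(1))$. We arrive at the pinning law

$$
n_0-n=\frac{2\sqrt2}{\pi^2}\,(c\,\delta)^{1/2}\ln\frac{\delta}{s^2}\;[1+o(1)],\qquad\text{or}\qquad
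\delta\simeq\frac{\pi^4\,(n_0-n)^2}{8c\,\ln^2(\delta/s^2)} . \tag{30}
$$

For free electrons, the same shift of the Fermi level takes a doping of order $\delta\Lambda$. The interaction enlarges this range by a factor of order $(c/\delta)^{1/2}=U^{-(\gamma-\alpha)/2}$, which diverges as $U\to0$.

The resulting dependence $n(\mu)$ also holds in the thermodynamic limit. The pressures of the torus and of the infinite lattice differ by $O(1/L)$. By convexity and (16), the concentrations differ by $O((K/L)^{1/2})$, which is negligible in (30).

In summary, the repulsion in the $t$–$t'$ Hubbard model can flatten the band near $(\pi,0)$ and pin the Fermi level to the resulting singularity. This establishes the two effects proposed in Ref. [6] in a regime where every correction is bounded. They occur there on scales that are powers of $U/t$, rather than exponentially small. It also answers the question of Ref. [11] affirmatively for this regime.

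The result differs from the picture of Ref. [6] in three respects. The flat set is a line rather than an area, the pinning is quadratic rather than an essential singularity, and the quasiparticles remain sharp. The proof requires $|t'|\le U^2/t$, small $U/t$ and the temperatures in (3), and the exponents have not been optimized. It makes no statement about the ground state or about the values of $U$ and $t'$ appropriate to the cuprates.

---

[1] R. S. Markiewicz, J. Phys. Chem. Solids **58**, 1179 (1997).

[2] K. Gofron et al., Phys. Rev. Lett. **73**, 3302 (1994); A. Ino et al., Phys. Rev. B **65**, 094504 (2002).

[3] J. González, F. Guinea, and M. A. H. Vozmediano, Nucl. Phys. B **485**, 694 (1997).

[4] V. A. Khodel and V. R. Shaginyan, JETP Lett. **51**, 553 (1990).

[5] I. E. Dzyaloshinskii, J. Phys. I (France) **6**, 119 (1996).

[6] V. Yu. Irkhin, A. A. Katanin, and M. I. Katsnelson, Phys. Rev. Lett. **89**, 076401 (2002); cond-mat/0110516.

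[7] A. N. Rubtsov et al., arXiv:0810.3819; D. Yudin et al., Phys. Rev. Lett. **112**, 070403 (2014).

[8] I. S. Tupitsyn, B. Currie, A. V. Chubukov, B. V. Svistunov, E. Kozik, and N. V. Prokof'ev, arXiv:2605.28761.

[9] C. J. Halboth and W. Metzner, cond-mat/9610216; R. Roldán, M. P. López-Sancho, F. Guinea, and S.-W. Tsai, cond-mat/0612368.

[10] G. Benfatto, A. Giuliani, and V. Mastropietro, Ann. Henri Poincaré **7**, 809 (2006); S. Afchain, J. Magnen, and V. Rivasseau, cond-mat/0409231.

[11] J. Feldman and M. Salmhofer, Rev. Math. Phys. **20**, 275 (2008); arXiv:0706.1788.

[12] A. T. Zheleznyak, V. M. Yakovenko, and I. E. Dzyaloshinskii, Phys. Rev. B **55**, 3200 (1997); A. Kapustin, T. McKinney, and I. Z. Rothstein, arXiv:1804.01713.

[13] A. Black, R. Drogin, and F. Hernández, arXiv:2506.06468.

[14] R. Blankenbecler, D. J. Scalapino, and R. L. Sugar, Phys. Rev. D **24**, 2278 (1981).

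[15] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, Providence, 2001).
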